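\documentclass[10pt]{amsart}

\usepackage{amsmath, amsthm, amssymb, enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{conj}[thm]{Conjecture}

\def\m{\mathfrak m}
\def\n{\mathfrak n}
\def\fa{\mathfrak a}
\def\fb{\mathfrak b}
\def\q{\mathfrak q}

\def\Hom{\operatorname{Hom}}
\def\Ext{\operatorname{Ext}}
\def\Tor{\operatorname{Tor}}
\def\Soc{\operatorname{Soc}}
\def\HH{\operatorname{H}}

\begin{document}

\title{The commutative Tachikawa conjecture and change of rings to a hypersurface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The commutative Tachikawa conjecture predicts that an artinian local ring $R$ with $\Ext^i_R(\omega,R)=0$ for all $i>0$ is Gorenstein.
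Write $R=Q/I$ with $Q$ regular.
We prove the conjecture when the last Betti number of $R$ over $Q$ does not cancel completely over some hypersurface defined by a minimal generator of $I$.
This covers every ideal having a complete intersection as an irredundant component, with no assumption on gradings or on the characteristic.
The general conjecture is not settled here.
\end{abstract}
\maketitle

\section{Introduction}

Tachikawa \cite{T} conjectured that a finite-dimensional algebra $\Lambda$ is selfinjective as soon as $\Ext^i_\Lambda(D\Lambda,\Lambda)$ vanishes for all $i>0$.
For noncommutative algebras this is now known to fail, by \cite{O} together with \cite[Theorem 3.7]{EM}.
Avramov, Buchweitz and \c{S}ega \cite{ABS} formulated the conjecture for commutative noetherian rings.
For Cohen-Macaulay rings it reads as follows.

\begin{conj}\label{tach}
Let $R$ be a Cohen-Macaulay local ring with a canonical module $\omega$.
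If $\Ext^i_R(\omega,R)=0$ for all $i>0$, then $R$ is Gorenstein.
\end{conj}

Factoring out a system of parameters reduces the conjecture to artinian rings.
It is known for generically Gorenstein rings, Golod rings and rings with radical cube zero; see \cite{ABS,HH,HSV}.
Lyle, Monta\~no and Sather-Wagstaff \cite{LMS} proved it for positively graded algebras over fields of characteristic different from two.
On the other hand, B\"ohmler and Marczinzik \cite{BM} recently found a non-Gorenstein artinian ring with $\Ext^1_R(\omega,R)=0$.

In this note we give a new sufficient condition, which concerns only the homology of $R$ over a regular ring and over one hypersurface.
By Cohen's structure theorem, every artinian local ring has a presentation as in the next statement, which is our main result.

\begin{thm}\label{main}
Let $(Q,\n,k)$ be a regular local ring of dimension $e$, let $I\subseteq\n^2$ be an $\n$-primary ideal, and put $R=Q/I$.
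Suppose that for some $f\in I\setminus\n I$ the change of rings map
$$
\Tor^Q_e(R,k)\longrightarrow\Tor^{Q/(f)}_e(R,k)
$$
is nonzero.
Then among any $e+2$ consecutive positive integers there is an $i$ with $\Ext^i_R(\omega,R)\ne0$.
\end{thm}

The hypothesis can often be read off from the ideal.
We write $\mu$ for the minimal number of generators.

\begin{cor}\label{ideals}
Let $R=Q/I$ be presented as in Theorem \ref{main}.
The conclusion of that theorem holds, and hence $R$ satisfies Conjecture \ref{tach}, in each of the following cases.
\begin{enumerate}[\rm (1)]
\item
There is an ideal $J\supseteq I$ with $I\cap\n J\not\subseteq\n I$ and $(I:\n)\not\subseteq J$.
\item
One has $I=\fa\cap\fb$ with $\fa\not\subseteq\fb$ and $\mu(\fb)<\mu(I)$.
\item
One has $I=\fa\cap\q$, where $\q$ is generated by a system of parameters, $\fa$ is any ideal, and neither of $\fa$, $\q$ contains the other.
\item
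For some $s\ge1$ one has $\n^{s+1}\subseteq I$ and
$$
\mu(I)>(e-1)\left(\binom{e+\lfloor s/2\rfloor}{e}+\binom{e+\lceil s/2\rceil-1}{e}\right)+1.
$$
\end{enumerate}
\end{cor}

Thus, in an artinian counterexample to Conjecture \ref{tach}, every minimal generator of $I$ remains a minimal generator of every component in every irredundant irreducible decomposition of $I$.
In positive dimension we obtain the following.

\begin{cor}\label{CM}
Let $R$ be a Cohen-Macaulay local ring with a canonical module $\omega$.
If the quotient of $R$ by some system of parameters satisfies the hypothesis of Theorem \ref{main}, then $\Ext^i_R(\omega,R)\ne0$ for infinitely many $i$.
\end{cor}

The closest earlier result known to us is the following consequence of the work of Dao, Kobayashi and Takahashi on Burch rings \cite{DKT}.

\begin{thm}[Dao-Kobayashi-Takahashi]\label{burch}
Let $R=Q/I$ be presented as in Theorem \ref{main}, and assume $\n(I:\n)\ne\n I$.
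If $M,N$ are finitely generated $R$-modules with $\Tor^R_i(M,N)=0$ for all large $i$, then $M$ or $N$ is free.
In particular, $R$ satisfies Conjecture \ref{tach}.
\end{thm}

The hypothesis of Theorem \ref{burch} says that some minimal generator of $I$ is a product $ab$ with $a\in\n$ and $b\in(I:\n)$.
If $R$ is not Gorenstein, then $J=I+(b)$ satisfies condition (1) of Corollary \ref{ideals}, so we recover the last assertion of Theorem \ref{burch}.
Condition (1) allows any minimal generator of the form $\sum a_jb_j$ with $a_j\in\n$, provided that the $b_j$ do not generate an ideal of $R$ containing the whole socle.
The map $I/\n I\to J/\n J$ behind this condition appears in Avramov's theory of small homomorphisms \cite{A78}, and its kernel was used by Briggs, Grifo and Pollitz \cite{BGP} to study support varieties.

Our results fall short of Conjecture \ref{tach}.
We do not claim that every non-Gorenstein ring satisfies the hypothesis of Theorem \ref{main}, nor that the theorem contains all the cases listed above.

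The proofs occupy the next section.
They combine Tate's divided power variables with Matlis duality and the self-duality of the Koszul complex.

\section{Proof of Theorem \ref{main}}

In this section $(R,\m,k)$ is a commutative noetherian local ring of embedding dimension $e$, and tensor products are taken over $R$.
Let $K=R\langle t_1,\dots,t_e\rangle$ be the Koszul complex on a minimal generating set of $\m$.

An {\em acyclic closure} of $k$ is a differential graded algebra $U=R\langle Y\rangle$ constructed as follows \cite{Tate}.
One starts with $R\langle Y_1\rangle=K$.
For $i\ge1$, one adjoins to $R\langle Y_{\le i}\rangle$ variables of degree $i+1$ that kill cycles whose classes minimally generate $\HH_i(R\langle Y_{\le i}\rangle)$.
The variables of odd degree are exterior.
A variable $y$ of even degree has divided powers $y^{(j)}$, with $d(y^{(j)})=d(y)y^{(j-1)}$.

We need the following standard facts; see \cite[\S 6]{A98}.
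Part (1) is due to Gulliksen and Schoeller, and part (3) comes from Tate's resolution of the residue field of a hypersurface.

\begin{prop}\label{facts}
\begin{enumerate}[\rm (1)]
\item
Every acyclic closure $U$ is a free resolution of $k$ with $d(U)\subseteq\m U$.
The monomials in the odd variables and in the divided powers of the even variables form a basis of $U$.
\item
Let $R=Q/I$, where $(Q,\n)$ is regular, $\n=(x_1,\dots,x_e)$ and $I\subseteq\n^2$, and let $d(t_j)$ be the image of $x_j$.
There is an isomorphism $I/\n I\cong\HH_1(K)$ which takes $f=\sum g_jx_j$ to the class of $z=\sum g_jt_j$.
\item
For $f\ne0$ and $z$ as in {\rm(2)}, let $K\langle y\rangle$ be obtained by adjoining a variable $y$ with $d(y)=z$.
Then the map $\HH_*(K)\to\HH_*(K\langle y\rangle)$ is the change of rings map $\Tor^Q_*(R,k)\to\Tor^{Q/(f)}_*(R,k)$.
\end{enumerate}
\end{prop}

\begin{defn}
A cycle $z\in K$ of odd degree $p-1$ is {\em essential} if some acyclic closure of $k$ has a variable $y$ with $d(y)=z$.
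Given such a cycle and a finitely generated $R$-module $M$, an element $v\in M\setminus\m M$ is a {\em $z$-generator} if there are elements $b_j\in K_{jp}\otimes M$, for $j\ge0$, such that
$$
b_0=v,\qquad d(b_j)=zb_{j-1}\quad\text{for all }j\ge1.
$$
\end{defn}

Since $\HH_1(K)$ is a vector space over $k$, every cycle of degree one with nonzero class is essential.
Theorem \ref{main} uses only these, but the argument is the same in every odd degree.

\begin{thm}\label{tor}
Let $z$ be an essential cycle of degree $p-1$, and let $M,N$ be finitely generated $R$-modules, each of which has a $z$-generator.
Then for every $n\ge1$ there is an integer $i$ with
$$
np-e\le i\le np\qquad\text{and}\qquad\Tor^R_i(M,N)\ne0.
$$
\end{thm}

To apply this theorem to the canonical module, we need to produce a $z$-generator.
The following lemma does so by duality.
Recall that if $R$ is artinian, then $\omega$ is the injective hull of $k$.

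\begin{lem}\label{dual}
Let $R$ be artinian, let $z$ be an essential cycle of degree $p-1$, and let $d(y)=z$.
If the map $\HH_e(K)\to\HH_e(K\langle y\rangle)$ is nonzero, then $\omega$ has a $z$-generator.
\end{lem}

\begin{proof}
Put $A=K\langle y\rangle$ and $\tau=t_1\cdots t_e$.
We have $\HH_e(K)=(\Soc R)\tau$, so there is an element $u\in\Soc R$ such that $u\tau$ is not a boundary in $A$.
Its class generates a copy of $k$ in $A_e/d(A_{e+1})$.
As $\omega$ is injective and contains $k$, there is an $R$-linear map $\theta\colon A_e\to\omega$ with
$$
\theta(d(A_{e+1}))=0\qquad\text{and}\qquad\theta(u\tau)\ne0.
$$

For $b\in K_l\otimes\omega$ and $c\in K_{e-l}$, define $\langle b,c\rangle\in\omega$ by $bc=\tau\otimes\langle b,c\rangle$.
This pairing identifies $K_l\otimes\omega$ with $\Hom_R(K_{e-l},\omega)$ for every integer $l$.
Hence there are unique elements $b_j\in K_{jp}\otimes\omega$ such that
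$$
\langle b_j,c\rangle=\theta(y^{(j)}c)\qquad\text{for all }c\in K_{e-jp}.
$$
In particular $b_0=\theta(\tau)$.
Thus $ub_0\ne0$, and therefore $b_0\notin\m\omega$.

Let $j\ge1$ and $c\in K_{e-jp+1}$.
The product $b_jc$ has degree $e+1$, so it is zero.
Since $b_j$ has even degree, the Leibniz rule gives $\langle d(b_j),c\rangle=-\langle b_j,d(c)\rangle$.
Moreover, $\theta$ vanishes on $d(y^{(j)}c)=y^{(j-1)}zc+y^{(j)}d(c)$.
It follows that
$$
\langle d(b_j),c\rangle=-\theta(y^{(j)}d(c))=\theta(y^{(j-1)}zc)=\langle b_{j-1},zc\rangle=\langle zb_{j-1},c\rangle.
$$
As $c$ is arbitrary, $d(b_j)=zb_{j-1}$.
So $b_0$ is a $z$-generator.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tor}]
Choose an acyclic closure $U$ with a variable $y$ such that $d(y)=z$.
Let $A=K\langle y\rangle=\bigoplus_{j\ge0}Ky^{(j)}$, and let $\iota\colon A\to U$ be the inclusion.
Take $z$-generators $v\in M$ and $w\in N$, with associated sequences $(b_j)$ and $(b'_j)$.
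Take $R$-linear maps $\lambda\colon M\to k$ and $\lambda'\colon N\to k$ with $\lambda(v)=1=\lambda'(w)$.

We first use $v$ to factor $\iota$ up to homotopy.
The relations $d(b_j)=zb_{j-1}$ show that
$$
\alpha\colon A\to K\otimes M,\qquad\alpha(ay^{(j)})=ab_j\quad(a\in K),
$$
is a chain map.
There is also a chain map $\rho\colon K\otimes M\to k$ which equals $\lambda$ in degree zero, because $d(K_1\otimes M)\subseteq\m M$.
We have $\rho\alpha(1)=1$, so $\rho\alpha$ is the augmentation of $A$.

Let $F\to M$ be a free resolution.
The induced map $\pi\colon K\otimes F\to K\otimes M$ is a surjective quasi-isomorphism, and so is the augmentation $\varepsilon\colon U\to k$.
Both $A$ and $K\otimes F$ are nonnegative complexes of free modules.
Hence there are chain maps
$$
A\xrightarrow{\ \varphi\ }K\otimes F\xrightarrow{\ \psi\ }U
$$
with $\pi\varphi=\alpha$ and $\varepsilon\psi=\rho\pi$.
Then $\varepsilon\psi\varphi=\rho\alpha=\varepsilon\iota$, so $\psi\varphi$ is homotopic to $\iota$.

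Next we use $w$ to produce cycles.
For $n\ge1$, set
$$
c_n=\sum_{j=0}^n(-1)^jy^{(n-j)}b'_j\in A_{np}\otimes N.
$$
The differential of $c_n$ is
$$
\sum_{j=0}^{n-1}(-1)^jy^{(n-j-1)}zb'_j+\sum_{j=1}^{n}(-1)^jy^{(n-j)}zb'_{j-1}=0.
$$
Consider the composite
$$
A\otimes N\xrightarrow{\ \varphi\otimes N\ }K\otimes F\otimes N\xrightarrow{\ \psi\otimes\lambda'\ }U\otimes k.
$$
It is homotopic to $\iota\otimes\lambda'$.
In the monomial basis of $U\otimes k$, the coefficient of $y^{(n)}$ in $(\iota\otimes\lambda')(c_n)$ is $\lambda'(w)=1$.
The differential of $U\otimes k$ is zero by Proposition \ref{facts}(1), so this element is not a boundary.
We conclude that
$$
\HH_{np}(K\otimes F\otimes N)\ne0.
$$

Finally, $K\otimes F\otimes N$ has a finite filtration whose quotients are finite direct sums of copies of $F\otimes N$, shifted by $0,1,\dots,e$.
Hence $\HH_i(F\otimes N)\ne0$ for some $i$ with $np-e\le i\le np$.
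\end{proof}

\begin{cor}\label{ext}
Under the hypotheses of Lemma \ref{dual}, for every $n\ge1$ there is an integer $i$ with $np-e\le i\le np$ and $\Ext^i_R(\omega,R)\ne0$.
\end{cor}

\begin{proof}
Since $R\cong\Hom_R(\omega,\omega)$ and $\omega$ is injective, we have
$$
\Ext^i_R(\omega,R)\cong\Hom_R(\Tor^R_i(\omega,\omega),\omega).
$$
The functor $\Hom_R(-,\omega)$ is faithful, so the assertion follows from Lemma \ref{dual} and Theorem \ref{tor}.
\end{proof}

In Theorem \ref{tor} the same cycle must serve for both modules, as the next example shows.

\begin{ex}
Let $R=k[x_1,x_2]/(x_1^2,x_2^2)$, $M=R/(x_1)$ and $N=R/(x_2)$.
The cycles $z_1=x_1t_1$ and $z_2=x_2t_2$ are essential.
Taking $b_j=0$ for $j\ge1$, we see that $1\in M$ is a $z_1$-generator and $1\in N$ is a $z_2$-generator.
Nevertheless, $\Tor^R_i(M,N)=0$ for all $i>0$.
\end{ex}

It remains to deduce the statements of the introduction.

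\begin{proof}[Proof of Theorem \ref{main}]
Let $z\in K_1$ be the cycle attached to $f$ in Proposition \ref{facts}(2).
Its class is nonzero because $f\notin\n I$, so $z$ is essential.
By Proposition \ref{facts}(3), the map $\HH_e(K)\to\HH_e(K\langle y\rangle)$ is nonzero.
Thus Corollary \ref{ext} applies with $p=2$.
Given $a\ge1$, choose $n$ with $2n\in\{a+e,\,a+e+1\}$.
The interval $[2n-e,2n]$ is then contained in $[a,a+e+1]$, which proves the theorem.
\end{proof}

\begin{proof}[Proof of Corollary \ref{ideals}]
(1) Take $f\in(I\cap\n J)\setminus\n I$ and write $f=\sum g_jx_j$ with $g_j\in J$.
The cycle $z=\sum g_jt_j$ is zero in $K/JK$.
Hence the complex $K\langle y\rangle/JK\langle y\rangle$ is the direct sum of its subcomplexes $(K/JK)y^{(j)}$, for $j\ge0$.
Choose $u\in(I:\n)\setminus J$.
The cycle $ut_1\cdots t_e$ of $K$ has nonzero image in $K/JK$, and this image is not a boundary because it lies in the top degree.
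So $ut_1\cdots t_e$ is not a boundary in $K\langle y\rangle$.
By Proposition \ref{facts}(3), the hypothesis of Theorem \ref{main} holds.

(2) The ideal $\fa/I$ of $R$ is nonzero, so it meets the socle nontrivially.
Take $u\in\fa\cap(I:\n)$ with $u\notin I$.
Then $u\notin\fb$.
Since $\mu(\fb)<\mu(I)$, the map $I/\n I\to\fb/\n\fb$ is not injective.
Thus (1) applies with $J=\fb$.

(3) The ideal $I$ is properly contained in both $\fa$ and $\q$, so it is reducible.
Therefore $R$ is not Gorenstein, and $\mu(I)>e=\mu(\q)$.
Now apply (2).

(4) Fix $u\in(I:\n)\setminus I$, and let $J$ be maximal among the ideals that contain $I$ but not $u$.
Every nonzero ideal of $S=Q/J$ contains the image of $u$, so $S$ is Gorenstein.
Put $a=\lfloor s/2\rfloor+1$ and $b=\lceil s/2\rceil$, so that $a+b=s+1$.
Then $\n^aS\subseteq(0:_S\n^b)$, and the latter ideal has the same length as $S/\n^bS$ by duality.
Writing $\ell$ for length, we get
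$$
\ell(S)\le\ell(S/\n^aS)+\ell(S/\n^bS)\le\binom{e+a-1}{e}+\binom{e+b-1}{e}.
$$
On the other hand, $J/\n J\cong\HH_1(K\otimes S)$ is a quotient of the kernel of the surjection $K_1\otimes S\to\n S$.
Hence
$$
\mu(J)\le e\,\ell(S)-(\ell(S)-1)=(e-1)\ell(S)+1<\mu(I).
$$
So $I/\n I\to J/\n J$ is not injective, and (1) applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{CM}]
Let $\boldsymbol{a}$ be the given system of parameters, and put $\overline R=R/(\boldsymbol{a})$.
The sequence $\boldsymbol{a}$ is regular on $R$ and on $\omega$, and $\overline\omega=\omega/\boldsymbol{a}\omega$ is the canonical module of $\overline R$.
Hence $\Ext^i_{\overline R}(\overline\omega,\overline R)\cong\Ext^i_R(\omega,\overline R)$ for all $i$.
Suppose that $\Ext^i_R(\omega,R)=0$ for all large $i$.
Factoring out the elements of $\boldsymbol{a}$ one at a time, we find that $\Ext^i_R(\omega,\overline R)=0$ for all large $i$.
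This contradicts Theorem \ref{main}.
\end{proof}

\end{document}
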